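\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}

\title{Integration and Linear Recurrences in $P$-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cubides Kovacsics and Leenknegt that
constructible functions are stable under integration in every $P$-minimal
expansion of a $p$-adic field. The proof starts from Macintyre's quantifier
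elimination and uses neither cell decomposition nor the structure theory of
Presburger sets. An integral is turned into a sum by counting maximal balls,
and the sum is evaluated by a linear recurrence. The argument also removes the
hypothesis that the function be integrable for every value of the parameter.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem
of Cubides Kovacsics and Leenknegt \cite[Theorem 4.1]{CKL}: in a $P$-minimal
structure on a $p$-adic field, the integral of a constructible function is a
constructible function of the parameters. We begin with the background and an
informal account of the method. Precise statements follow in Section
\ref{sec:overview}.

\medskip
The subject goes back to Denef's work on the rationality of Poincar\'e series
\cite{Den84,Den85}. The coefficients of these series are, up to normalization,
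the measures of the members of a definable family, so one has to know how such
measures vary. The answer is expressed by constructible functions, which are
polynomials in definable integer-valued functions $\alpha$ and their
exponentials $q^\alpha$. Their stability under integration was studied by Denef
for semi-algebraic sets and by Cluckers \cite{Clu04} for subanalytic sets. In
these two settings, Cluckers, Gordon and Halupczok \cite{CGH} showed that the
integrand need not be integrable for all parameters. Cell decomposition is the
main tool throughout; see \cite{Clu26} for a recent survey.

The $P$-minimal structures of Haskell and Macpherson \cite{HM} include both
settings. They need not have definable Skolem functions \cite{CKN}, and so cells
need not have definable centers. The proof in \cite{CKL} deals with this
through two weak decomposition theorems. The first, for a field variable, is
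derived from semi-algebraic cell decomposition and a definable ordering of the
possible decompositions. The second, for a value group variable, is derived
from Presburger cell decomposition and Cluckers' description of the value group
\cite{Clu03}, which in turn rests on a theorem of Point and Wagner \cite{PW}.
Parametric rectilinearization \cite{Clu03} and the summation theory of
\cite{CGH} are then carried over to the new setting. The later work
\cite{CCLexp}, which allows additive characters, uses the finer clustered cell
decomposition of \cite{CCLclust}.

\medskip
We replace all of these steps by two observations.

The first is that a proper definable subset of the field is, up to finitely
many points, the disjoint union of its maximal balls. In a definable family,
the number of maximal balls of any one radius is bounded, and a bounded count
is automatically a definable function. This turns integrals into sums over
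$\Z^r$ without any choice of centers.

The second is that a constructible function $f(s,n)$ of an integer $n$ satisfies
a linear recurrence, independent of $s$, at all but a bounded number of places.
Multiplying $\sum_n f(s,n)z^n$ by a fixed polynomial therefore leaves a bounded
number of terms, and l'H\^opital's rule at $z=1$ gives a closed formula for
$\sum_n f(s,n)$.

Both observations are proved below from quantifier elimination, Hensel's lemma
and compactness. The closed formula makes sense for every $s$ and is correct
whenever the sum converges absolutely, so we never need to determine where
convergence holds. As a result we obtain the stronger statement
\cite[Corollary 4.7]{CKL}, which is conditional there on an interpolation
conjecture. We neither use nor prove that conjecture.

\medskip
Several ingredients have earlier sources. The compactness step in Lemma
\ref{lem:roots} and the passage to level sets in Section \ref{sec:integration}
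follow \cite{CKL}. Lemma \ref{lem:roots} itself is an elementary form of a
standard fact; compare \cite[Proposition 1.2]{Clu26}. Maximal balls are used in
\cite{CCLclust,CCLexp}, and a finiteness statement for those of a given radius
appears in \cite[Lemma 5.3]{HHP}. Lemma \ref{lem:slopes} is a version of the
piecewise linearity in \cite[Theorem 4.8]{PW} and \cite[Proposition 2.4]{CKL}.
We prove it by a direct count, which shares with Michaux and Villemaire
\cite{MV} the idea of playing a sparse set of integers against periodicity.
Finally, the link between recurrences and rational series is classical
\cite[Theorem 4.1.1]{Sta}, and evaluating a generating function at a removable
singularity is familiar from lattice point counting \cite{Bar}.

The two observations are stated in Section \ref{sec:overview} and proved in
Section \ref{sec:tools}. Section \ref{sec:integration} deduces the integration
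theorem and the rationality of Poincar\'e series.

\section{Overview of main results}\label{sec:overview}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $\cO_K$,
uniformizer $\pi$ and residue field of cardinality $q$. The valuation $\ord$ is
normalized by $\ord\pi=1$ and extended to an algebraic closure $\overline K$. We
write $P_e$ for the group of nonzero $e$-th powers in $K$.

Let $(K,\Lm)$ be an expansion of the field $(K,\Lring)$. We add the value group
as a second sort, with the Presburger language and the map $\ord$. Unless a
language is specified, \emph{definable} means definable with parameters in this
two-sorted structure $(K,\Z)$. The letter $S$ always denotes a definable subset
of a finite product of copies of $K$ and $\Z$. The fiber of
$X\subseteq S\times Y$ over $s$ is written $X_s$.

\begin{defn}
The structure $(K,\Z)$ is \emph{$P$-minimal} if, whenever $(K',\Lm)$ is
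elementarily equivalent to $(K,\Lm)$, each $\Lm$-definable subset of $K'$ is
$\Lring$-definable (with parameters in both cases).
\end{defn}

We assume from now on that $(K,\Z)$ is $P$-minimal. We will use the well-known
fact that $\cO_K$ is $\Lring$-definable, and quantifier elimination in the
following form.

\begin{theorem}[Macintyre \cite{Mac}, Prestel and Roquette \cite{PR}]
\label{thm:qe}
Every $\Lring$-definable subset of $K^r$ is a finite Boolean combination of sets
$\{x\mid F(x)\in P_e\}$, with $F\in K[x_1,\dots,x_r]$ and $e\geq1$.
\end{theorem}

We give $K$ the Haar measure $\mu$ with $\mu(\cO_K)=1$, we give $\Z$ the counting
measure, and we use product measures on products. All measures are completed. A
\emph{ball of radius $n\in\Z$} is a set $x+\pi^n\cO_K$; it has measure $q^{-n}$.
A \emph{maximal ball} of a set is a ball which is maximal under inclusion among
the balls contained in that set.

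\begin{prop}[Counting balls]\label{prop:balls}
Let $X\subseteq S\times K$ be definable, and let $b(s,n)$ be the number of
maximal balls of $X_s$ of radius $n$. Then $b$ is a bounded definable function
on $S\times\Z$. Each $X_s$ is the union of an open set and a finite set, and
\begin{equation}\label{eq:balls}
\mu(X_s)=\sum_{n\in\Z}b(s,n)q^{-n}\qquad\text{whenever }X_s\neq K.
\end{equation}
\end{prop}

\begin{defn}
A function on a definable set $X$ is \emph{constructible} if it belongs to the
$\Q$-algebra generated by the functions $\alpha$ and $q^\alpha$, for
$\alpha:X\to\Z$ definable.
\end{defn}

In \cite{CKL} the coefficient ring is $\Z[q^{-1},(1-q^{-i})^{-1}:i\geq1]$. This
ring equals $\Q$, because every prime divides $q$ or some $q^i-1$, so the two
definitions agree. Constructibility is preserved by composition with definable
maps and by extension by zero to a larger definable set.

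\begin{prop}[Recurrence]\label{prop:rec}
Let $f:S\times\Z\to\Q$ be constructible. There are positive integers $N,L,k$ and
a definable set $E\subseteq S\times\Z$, whose fibers $E_s$ are finite of bounded
cardinality, with the following property. If
\[
R(T)=\prod_{a=-L}^{L}(1-q^aT)^k=\sum_{i=0}^{D}r_iT^i,
\]
then the function $h(s,n)=\sum_{i=0}^D r_if(s,n-iN)$ vanishes outside $E$.
\end{prop}

For a function $f$ on $X\subseteq S\times Y$, let $\Int(f,S)$ be the set of
$s\in S$ for which $f(s,\cdot)$ is measurable and absolutely integrable on
$X_s$. Here is the main theorem. The case $\Int(f,S)=S$ is
\cite[Theorem 4.1]{CKL}.

\begin{theorem}\label{thm:main}
Let $Y$ be a finite product of copies of $K$ and $\Z$, let
$X\subseteq S\times Y$ be definable, and let $f:X\to\Q$ be constructible. Then
there is a constructible $g:S\to\Q$ with
\[
g(s)=\int_{X_s}f(s,y)\,|dy|\qquad\text{for all }s\in\Int(f,S).
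\]
\end{theorem}

The rationality theorem \cite[Corollary 4.6]{CKL} follows from this and the same
recurrence; see Corollary \ref{cor:rat}.

\section{Maximal balls and linear recurrences}\label{sec:tools}

In this section we prove Propositions \ref{prop:balls} and \ref{prop:rec}.
Quantifier elimination and $P$-minimality enter only through the first lemma.
Note that the set $C$ in its statement is not required to depend definably
on~$s$.

\begin{lem}\label{lem:roots}
Let $X\subseteq S\times K$ be definable. There are positive integers $d,N,m$
such that for each $s\in S$ some set $C\subseteq\overline K$ of at most $d$
elements has the following property. If $x,y\in K\setminus C$ and
\[
\frac{y-c}{x-c}\in G:=\pi^{N\Z}\cdot\{u\in\overline K\mid\ord(u-1)\geq m\}
\qquad\text{for all }c\in C,
\]
then $x\in X_s$ if and only if $y\in X_s$.
\end{lem}

\begin{proof}
Since $\cO_K$ is $\Lring$-definable, we may represent integers as valuations of
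elements of $K^\times$, and so assume that $S$ has only field coordinates and
that $X$ is $\Lm$-definable. There are finitely many ring formulas $\psi(w,x)$
such that every $X_s$ is defined by one of them, for some tuple $w$ in $K$.
Otherwise, by compactness, some $s$ in an elementary extension would satisfy
$\neg\exists w\,\forall x\,(x\in X_s\leftrightarrow\psi(w,x))$ for every ring
formula $\psi$, contrary to $P$-minimality.

Apply Theorem \ref{thm:qe} to these formulas. We get $d$ and $N$ such that each
$X_s$ is a Boolean combination of conditions $F(x)\in P_e$, where $e$ divides $N$
and the polynomials $F\in K[x]$ are nonzero, with degrees adding up to at most
$d$. Let $C$ be the set of their roots. By Hensel's lemma, choose $m\geq1$ with
$1+\pi^m\cO_K\subseteq P_N$. Then $G$ is a group and $G\cap K\subseteq P_N$. For
$x,y$ as in the statement, each $F(y)/F(x)$ is a product of quotients
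$(y-c)/(x-c)$, so it lies in $G\cap K$. Hence $x$ and $y$ satisfy the same
conditions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
We use the notation of Lemma \ref{lem:roots}. Writing
$\frac{y-c}{x-c}=1+\frac{y-x}{x-c}$, we see that for $x\in X_s$ and $n\in\Z$,
\begin{equation}\label{eq:far}
\ord(x-c)\leq n-m\ \text{ for all }c\in C
\quad\Longrightarrow\quad x+\pi^n\cO_K\subseteq X_s.
\end{equation}
If $x+\pi^n\cO_K$ is a maximal ball of $X_s$, then \eqref{eq:far}, applied to
$n-1$, shows that $x$ lies in one of the sets
$\{t\in K\mid\ord(t-c)>n-1-m\}$ with $c\in C$. Each of these sets is contained
in a ball of radius $n-m$, which consists of $q^m$ balls of radius $n$. Thus
$b(s,n)\leq dq^m$. For each fixed $j$ the condition $b(s,n)\geq j$ is first
order, so $b$ is definable.

By \eqref{eq:far}, every point of $X_s\setminus C$ is interior to $X_s$. If
$X_s\neq K$, every such point therefore lies in a maximal ball. Distinct maximal
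balls are disjoint, and \eqref{eq:balls} follows.
\end{proof}

We turn to the value group. Say that a property of $(s,n)\in S\times\Z$ holds
for \emph{nearly all $n$} if there is a bound $M$ such that, for each $s\in S$,
it fails for at most $M$ integers $n$. This notion is preserved by finite
conjunctions and by shifting $n$ by a fixed integer. Call $N\geq1$ a
\emph{period} of a function $u$ on $S\times\Z$ if $u(s,n+N)=u(s,n)$ for nearly
all $n$. A period of a set is a period of its characteristic function. Positive
multiples of periods are periods.

\begin{lem}\label{lem:period}
Every definable set $A\subseteq S\times\Z$ has a period.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:roots} to the family
$X_s=\{x\in K^\times\mid\ord x\in A_s\}$, and take $x=\pi^n$, $y=\pi^{n+N}$. If
$\ord c\leq n-m$, respectively $\ord c\geq n+N+m$, then $c\neq x,y$ and
$(y-c)/(x-c)$ equals
\[
\frac{1-y/c}{1-x/c}\in G,\qquad\text{respectively}\qquad
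\pi^N\,\frac{1-c/y}{1-c/x}\in G.
\]
So $n\in A_s\Leftrightarrow n+N\in A_s$, unless $n-m<\ord c<n+N+m$ for some
$c\in C$. This excludes at most $d(N+2m)$ integers $n$.
\end{proof}

The next lemma passes from sets to functions. Write
$\Delta_N\alpha(s,n)=\alpha(s,n+N)-\alpha(s,n)$.

\begin{lem}\label{lem:slopes}
Let $\alpha:S\times\Z\to\Z$ be definable. There is $N_0\geq1$ such that, for
every positive multiple $N$ of $N_0$, there is $L\geq1$ with
\[
\Delta_N\alpha(s,n+N)=\Delta_N\alpha(s,n)\in[-L,L]
\qquad\text{for nearly all }n.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:period} to the sets $\{n\mid\alpha(s,n)\leq t\}$, with
parameters $(s,t)\in S\times\Z$. We get a period $e$, with at most $M\geq1$
exceptions. Let $I_{s,n}$ be the set of integers $t$ for which exactly one of
$\alpha(s,n)\leq t$ and $\alpha(s,n+e)\leq t$ holds. It is an interval of
$|\Delta_e\alpha(s,n)|$ integers, and
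\begin{equation}\label{eq:overlap}
\text{for all $s$ and $t$, there are at most $M$ integers $n$ with }
t\in I_{s,n}.
\end{equation}

We show that few of these intervals are long. Apply Lemma \ref{lem:period} again,
to the sets of left endpoints
\[
A_{s,\ell}=\{\min I_{s,n}\mid n\in\Z,\ |\Delta_e\alpha(s,n)|>\ell\},
\]
with parameters $(s,\ell)\in S\times\N$. We get a period $e'$, with at most $M'$
exceptions. As $e'$ does not depend on $\ell$, we may now fix $\ell=Me'$. The
set $A_{s,\ell}$ contains no progression $t,t+e',\dots,t+Me'$, since the $M+1$
corresponding intervals would all contain $t+\ell$, contrary to
\eqref{eq:overlap}. So for each $t\in A_{s,\ell}$ there is $0\leq j<M$ with
$t+je'\in A_{s,\ell}$ and $t+(j+1)e'\notin A_{s,\ell}$, and then $t+je'$ is one of
the exceptions. Hence $A_{s,\ell}$ has at most $MM'$ elements. By
\eqref{eq:overlap} again, $|\Delta_e\alpha(s,n)|\leq\ell$ for all but at most
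$M^2M'$ integers $n$.

Let $N_0$ be a multiple of $e$ which is a period of each of the finitely many
sets $\{(s,n)\mid\Delta_e\alpha(s,n)=a\}$ with $|a|\leq\ell$. Then $N_0$ is a
period of $\Delta_e\alpha$. If $N$ is a positive multiple of $N_0$, the function
\[
\Delta_N\alpha(s,n)=\sum_{0\leq j<N/e}\Delta_e\alpha(s,n+je)
\]
has period $N$, and its absolute value is at most $L=\ell N/e$ for nearly
all~$n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
For some $k\geq1$, the function $f$ is a $\Q$-linear combination of products
$q^{\alpha_0}\alpha_1\cdots\alpha_j$, with $j<k$ and all $\alpha_i$ definable.
Choose $N$ and $L$ for which the conclusion of Lemma \ref{lem:slopes} holds for
all of the finitely many functions $\alpha$ that occur. This determines $R$ and
$D$. Let $E$ be the complement of the set of $(s,n)$ at which each of these
$\alpha$ satisfies
\[
\alpha(s,n-iN)=\alpha(s,n)-ia\qquad(0\leq i\leq D)
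\]
for some integer $a\in[-L,L]$, which may depend on $\alpha$, $s$ and $n$. The set
$E$ is definable. Its fibers have bounded cardinality, by Lemma
\ref{lem:slopes} at the points $n-N,\dots,n-DN$.

Fix $(s,n)\notin E$. For $0\leq i\leq D$, the sequence $i\mapsto f(s,n-iN)$ is a
linear combination of the sequences $i^jq^{-ai}$ with $j<k$ and $|a|\leq L$.
Since $q^{-a}$ is a root of $R$ of multiplicity $k$, we have
\[
\sum_{i=0}^D r_i\,i^jq^{-ai}
=\Big(\big(T\tfrac{d}{dT}\big)^jR\Big)(q^{-a})=0.
\]
Therefore $h(s,n)=0$.
\end{proof}

\section{Integration and rationality}\label{sec:integration}

We now prove Theorem \ref{thm:main}. Extending $f$ by zero, we may always assume
that $X=S\times Y$. We say that the theorem \emph{holds for $Y$} if it holds for
this $Y$ and all $S$ and $f$. We start with a single sum.

\begin{prop}\label{prop:sum}
Theorem \ref{thm:main} holds for $Y=\Z$.
\end{prop}

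\begin{proof}
Take $N,k,R,E,h$ from Proposition \ref{prop:rec}. The polynomial $W(z)=R(z^N)$
vanishes to order exactly $k$ at $z=1$. Put
\begin{equation}\label{eq:formula}
g(s)=\frac{1}{W^{(k)}(1)}\sum_{n\in E_s}n(n-1)\cdots(n-k+1)\,h(s,n).
\end{equation}
The summand is constructible. The cardinality of $E_s$ divides $S$ into finitely
many definable parts, and on each part the elements of $E_s$, in increasing
order, are definable functions of $s$. So $g$ is constructible.

Let $s\in\Int(f,S)$. Then $F(z)=\sum_{n\in\Z}f(s,n)z^n$ converges absolutely and
is continuous on the complex unit circle. On that circle,
\[
W(z)F(z)=\sum_{n\in E_s}h(s,n)z^n=:H(z),
\]
and $H$ is a Laurent polynomial. The rational function $H/W$ thus tends to
$F(1)$ as $z\to1$ along the circle. In particular it has no pole at $1$, so $H$
vanishes there to order at least $k$, and
\[
\sum_{n\in\Z}f(s,n)=F(1)=\frac{H^{(k)}(1)}{W^{(k)}(1)}=g(s).\qedhere
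\]
\end{proof}

\begin{lem}\label{lem:fubini}
If Theorem \ref{thm:main} holds for $Y_1$ and for $Y_2$, then it holds for
$Y_1\times Y_2$.
\end{lem}

\begin{proof}
Apply the theorem for $Y_2$ to $f$, with parameter set $S\times Y_1$, to get a
constructible $f_1$ on $S\times Y_1$. Apply the theorem for $Y_1$ to $f_1$ to get
$g$. Let $s\in\Int(f,S)$. By Fubini's theorem, $f(s,y_1,\cdot)$ is integrable for
$y_1$ outside a null set, and for these $y_1$ its integral is $f_1(s,y_1)$. By
the same theorem, $f_1(s,\cdot)$ is then integrable and has the same integral as
$f(s,\cdot)$. That integral is therefore $g(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:sum} and Lemma \ref{lem:fubini}, the theorem holds for
all powers of $\Z$, and only the case $Y=K$ remains. Write $f=\Phi\circ\alpha$,
where $\alpha:S\times K\to\Z^r$ is definable and $\Phi(\gamma)$ is a polynomial
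over $\Q$ in the $\gamma_i$ and the $q^{\gamma_i}$. Let $b(s,\gamma,n)$ be the
number of maximal balls of radius $n$ of the level set
\[
Z_{s,\gamma}=\{x\in K\mid\alpha(s,x)=\gamma\}.
\]
By Proposition \ref{prop:balls}, the function $b$ is definable.

Let $s\in\Int(f,S)$. The sets $Z_{s,\gamma}$ form a countable measurable
partition of $K$. If $\Phi(\gamma)\neq0$, then $Z_{s,\gamma}$ has finite measure,
so it is not $K$ and \eqref{eq:balls} applies. Hence
\[
\int_K f(s,x)\,|dx|
=\sum_{(\gamma,n)\in\Z^{r+1}}\Phi(\gamma)\,b(s,\gamma,n)\,q^{-n}.
\]
The sum converges absolutely, because the same identity holds with $|f|$ and
$|\Phi|$ in place of $f$ and $\Phi$. The summand is a constructible function on
$S\times\Z^{r+1}$, so the theorem for $\Z^{r+1}$ provides $g$.
\end{proof}

The recurrence now gives rationality directly, with an explicit shape for the
denominator.

\begin{cor}\label{cor:rat}
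Let $X\subseteq\N\times K^r$ be definable, with all fibers $X_n$ contained in one
compact set. Then the $X_n$ are measurable, and there are positive integers
$N,L,k$ and a polynomial $Q\in\Q[T]$ such that
\[
\sum_{n\geq0}\mu(X_n)T^n=\frac{Q(T)}{\prod_{a=0}^L(1-q^{-a}T^N)^k}.
\]
\end{cor}

\begin{proof}
We first check, by induction on $r$, that every definable
$Z\subseteq K^{r-1}\times K$ is measurable. Let $U$ be the union of the sets
$\{s\mid B\subseteq Z_s\}\times B$ over the countably many balls $B$, and define
$V$ in the same way from the complement of $Z$. Both are measurable by
induction. The complement of $U\cup V$ has finite fibers by Proposition
\ref{prop:balls}, so it is null. As $U\subseteq Z\subseteq K^r\setminus V$, the
set $Z$ is measurable.

By Theorem \ref{thm:main}, the function $n\mapsto\mu(X_n)$, extended by zero to
$\Z$, is constructible. Proposition \ref{prop:rec}, with $S$ a point, shows that
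$H(T)=R(T^N)\sum_{n\geq0}\mu(X_n)T^n$ is a polynomial over $\Q$. The numbers
$\mu(X_n)$ are bounded, so the series is holomorphic on the open unit disc. All
roots of $\prod_{a=1}^L(1-q^aT^N)^k$ lie in this disc. This factor of $R(T^N)$
therefore divides $H$, and cancelling it gives the result.
\end{proof}

\end{document}
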